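\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\QED{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent\hspace{2em}{\it Proof: }}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title{Mixed CSIT with More Users than Antennas --- Degrees of Freedom of the Overloaded MISO BC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter with $M$ antennas serves $K$ single-antenna users. It knows the past channels perfectly and the current channels up to an error of variance $P^{\alpha-1}$. The sum degrees of freedom (DoF) $d$ are known for $K\le M$. We study $K>M$. For two antennas and three users we prove that $d=\min\{2,\frac94-\frac34\alpha\}$. For every $M\ge2$ we prove that $d=M$ if $\alpha\le\frac1{M+1}$, and this threshold is exact for $K=M+1$. For general $M$, $K$ and $\alpha$ we determine $d$ within a factor of $3$. With only outdated channel knowledge we determine $K/d$ within an additive gap of $2$. Hence the outer bound of Maddah-Ali and Tse is asymptotically tight as $K\to\infty$, uniformly in $M$. In particular, for fixed $M$ outdated channel knowledge alone gives $d\to M$, whereas their general scheme saturates at $(M-1)/\ln M$.
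\end{abstract}

\section{Introduction}
The value of channel state information at the transmitter (CSIT) depends on its accuracy and on its age. For a MISO broadcast channel (BC) with $M$ transmit antennas and $K\le M$ users, three cases are well understood. Write $H_m=1+\frac12+\dots+\frac1m$.
\begin{enumerate}
\item {\bf Perfect current CSIT.} Zero-forcing gives $K$ DoF.
\item {\bf Delayed CSIT.} Maddah-Ali and Tse \cite{MAT} showed that the sum DoF is $K/H_K$.
\item {\bf Mixed CSIT.} Delayed CSIT is supplemented by a current estimate, with which zero-forcing leaves interference of power $P^\alpha$. Gou and Jafar \cite{GJ} and Yang et al.\ \cite{Yang} proved that two users have $2-\frac23\alpha$ DoF. De Kerret et al.\ \cite{QMAT} extended this to $(1-\alpha)K+\alpha K/H_K$.
\end{enumerate}
Much less is known for $K>M$. With delayed CSIT, \cite{MAT} solves the case $(M,K)=(2,3)$ and leaves the general case open. As $K\to\infty$, its outer bound tends to $M$, while its general scheme tends to $(M-1)/\ln M$. With mixed CSIT there is an outer bound due to Chen, Yang and Elia \cite{CYE}, but even the case $(2,3)$ was unresolved. Zheng et al.\ \cite{Zheng} obtained $d\le\frac94-\frac34\alpha$ for that case and expected the true value to be $2-\frac12\alpha$. This paper gives two new schemes for $K>M$.

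\subsection{Overview of results}
The first scheme gives exact results. For $(M,K)=(2,3)$ it shows that
\[
d=\min\Big\{2,\ \frac94-\frac34\alpha\Big\},\qquad 0\le\alpha\le1 .
\]
This exceeds the value expected in \cite{Zheng} for every $0<\alpha<1$. For any $K>M$ the scheme achieves the full $M$ DoF when $\alpha\le1/(M+1)$. Thus one extra user removes the entire DoF loss found in \cite{GJ,QMAT} in this range.

The same values were known for \emph{alternating} CSIT, where current CSIT is perfect for a fraction $1-\alpha$ of the time \cite{LH,CYE}. Those schemes rely on slots with perfect CSIT, which the mixed model does not have.

The second scheme applies to all $M$, $K$ and $\alpha$. With delayed CSIT alone it gives
\[
d=\Big(1+O\Big(\frac1{\log K}\Big)\Big)\frac{K}{K/M+\ln M}
\]
uniformly in $M$. For $M=2$ the bounds are $\frac{2K}{K+2}\le d\le\frac{2K}{K+1}$. For $M=8$ and $K=100$ they give $6.39<d<7.04$, while the scheme of \cite{MAT} achieves less than $3.37$.

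\subsection{The achievable schemes: key ideas}
\subsubsection{The schemes of \cite{MAT,GJ,QMAT}}
Maddah-Ali and Tse turn overheard equations into symbols wanted by larger and larger sets of users. When $K>M$, they use at most $M-1$ of the equations overheard in a slot. The mixed CSIT schemes of \cite{GJ,QMAT} add a zero-forced private stream for every user in every slot, which is impossible when $K>M$.

\subsubsection{First new scheme: additive shares}
With $M+1$ users, the predictable parts of the outputs obey one linear relation. After scaling, the transmitter can give the users any symbols $v_k$ with $\sum_kv_k=0$. To deliver independent symbols $W_k$, we first use the unpredictable part of a slot to leave the users with \emph{shares} $s_k$ such that $\sum_ks_k=\sum_kW_k$. The transmitter does not control the individual shares, but it learns them from delayed CSIT. It then sends $v_k=W_k-s_k$.

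For $(M,K)=(2,3)$, the remaining signal levels carry a version of the $3/2$-DoF scheme of \cite{MAT}. One of its slot types is adapted from \cite{QMAT}.

\subsubsection{Second new scheme: matching past slots}
Send many data vectors, one per slot. Afterwards fix channel values $\vv g_1,\dots,\vv g_K$. For each $k$, pick a vector $\vv s_k$ of user $k$ that was sent while every other user $j$ had channel $\vv g_j$. User $k$ has then overheard $\vv g_k\vv s_j$ for all $j\ne k$. So the single number $\vv g_k(\vv s_1+\dots+\vv s_K)$ gives it a new equation in $\vv s_k$.

Multicasting the sum would take $M$ slots. But each user needs only one projection of it, and further rounds of matching deliver all $K$ projections in $1+H_{M-1}$ slots, however large $K$ is.

Matching quantized channel states comes from ergodic interference alignment \cite{Nazer}. Kang and Choi \cite{KC} used it with delayed feedback to obtain $2K/(K+2)$ DoF in the $K$-user interference channel, which has $K$ transmit antennas in total. The pattern of channels in our first round is that of blind interference alignment \cite{GWJ}. The later rounds follow the counting of \cite{MAT}, except that the number of projections per user grows, in place of the number of users per symbol.

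\section{System Model}\label{sec:model}
Receiver $k\in\{1,\dots,K\}$ observes
\[
y_k(t)=\vv h_k(t)\vv x(t)+z_k(t),\qquad \vv h_k(t)=\hat{\vv h}_k(t)+\tilde{\vv h}_k(t),
\]
where $\vv x(t)\in\mathbb C^M$, $E\|\vv x(t)\|^2\le P$, and channels are row vectors. The variables
\[
z_k(t)\sim\mathcal{CN}(0,1),\quad \hat{\vv h}_k(t)\sim\mathcal{CN}(0,(1-\sigma^2)\vv I),\quad \tilde{\vv h}_k(t)\sim\mathcal{CN}(0,\sigma^2\vv I)
\]
are all independent. We put $\sigma^2=P^{\alpha-1}$ with $0\le\alpha\le1$. This is the parametrization of \cite{GJ}, so $\alpha=1$ means delayed CSIT only. We assume Gaussian fading, as in \cite{CYE,Zheng}, whereas \cite{GJ} allows other continuous distributions.

At time $t$ the transmitter knows the estimates up to time $t$ and the channels up to time $t-1$. The receivers know all channels and estimates. Each user wants an independent message. With $C_\Sigma(P)$ the sum capacity, $d=\lim_{P\to\infty}C_\Sigma(P)/\log P$. All our bounds hold for both the lower and the upper limit.

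We write $\xi=O_p(b)$ if $\|\xi\|/b$ is bounded in probability as $P\to\infty$.

\subsection{An equivalent model for $M+1$ users}\label{sec:equiv}
Let $K=M+1$ and $\alpha<1$, so that $\sigma\to0$. Almost surely there are unique $\kappa_1,\dots,\kappa_K$ with $\kappa_K=1$ and $\sum_k\kappa_k\hat{\vv h}_k=0$. They are nonzero, and their law does not depend on $P$.

Given $\vv u\in\mathbb C^K$ with $\sum_ku_k=0$, the transmitter solves $\kappa_k\hat{\vv h}_k\vv x=u_k$ for $k\le M$. The equation for $k=K$ then holds too, and $\vv x=\vv L\vv u$ for a matrix $\vv L=O_p(1)$. After receiver $k$ multiplies its output by $\kappa_k$, the channel is
\begin{equation}\label{eq:equiv}
\vv y=(\vv I+\vv E)\vv u+O_p(1),\qquad \sum_ku_k=0,\qquad \vv E=O_p(\sigma).
\end{equation}
Row $k$ of $\vv E$ is $\kappa_k\tilde{\vv h}_k\vv L$. Everyone knows $\vv E$ once the slot is over.

\section{Results}
Throughout, $2\le M<K$ and $0\le\alpha\le1$.

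\begin{theorem}\label{thm:exact}
For the MISO BC of Section \ref{sec:model}:
\begin{enumerate}
\item[(a)] If $\alpha\le\frac1{M+1}$, then $d=M$. For $K=M+1$ this condition is also necessary.
\item[(b)] If $M=2$ and $K=3$, then $d=\min\{2,\frac94-\frac34\alpha\}$.
\end{enumerate}
\end{theorem}

For the general case, with $1/0=\infty$, define
\[
T=\max\Big\{\frac KM,\ \frac{K/M+H_M-1}{1+(1-\alpha)(H_M-1)}\Big\},\qquad
\gamma=\min\Big\{1+H_{M-1},\ \Big\lceil\frac1{1-\alpha}\Big\rceil\Big\}.
\]

\begin{theorem}\label{thm:general}
For the MISO BC of Section \ref{sec:model},
\[
T\ \le\ \frac Kd\ \le\ \frac KM+\Big(1-\frac1M\Big)\gamma .
\]
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] For $\alpha=1$ we have $H_K\le T\le K/d<T+2$. Along any sequence of pairs $(M,K)$, we then have $d/M\to1$ if and only if $K/(M\ln M)\to\infty$.
\item[(b)] For fixed $\alpha<1$, we have $d/M\to1$ whenever $K/M\to\infty$.
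\item[(c)] For all $M$, $K$ and $\alpha$, we have $\frac{K}{3T}\le d\le\frac KT$.
\end{enumerate}
\end{corollary}

The converse statements follow from \cite{CYE}. Our contribution is the achievability.

\section{Outer bounds}
We use Theorem 1 of \cite{CYE}. In our model, with $K>M$ and all its quality exponents equal to $1-\alpha$, it states that every achievable DoF tuple satisfies
\[
\sum_{k=1}^K\frac{d_{\pi(k)}}{\min\{k,M\}}\le1+(1-\alpha)\sum_{k=1}^{K-1}\Big(\frac1{\min\{k,M\}}-\frac1M\Big)
\]
for every permutation $\pi$. The right side equals $1+(1-\alpha)(H_M-1)$. Averaging over $\pi$ gives
\begin{equation}\label{eq:outer}
\frac dK\Big(\frac KM+H_M-1\Big)\le1+(1-\alpha)(H_M-1).
\end{equation}
For $\alpha=1$ this is the bound of \cite{MAT}. Together with the cooperative bound $d\le M$, it proves $K/d\ge T$.

For $(M,K)=(2,3)$, inequality \eqref{eq:outer} reads $d\le\frac94-\frac34\alpha$. If $d=M$, it reduces to $1-\alpha\ge M/K$, which for $K=M+1$ is $\alpha\le1/(M+1)$. This proves the converse parts of both theorems.

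\section{Achievability}
Both schemes send uncoded symbols. The following standard argument converts them into reliable rates.

\begin{lemma}\label{lem:outer}
Suppose a scheme uses $n$ slots, satisfies $\|\vv x(t)\|^2\le P$, and carries $m$ independent uniform symbols from an alphabet $\mathcal A$. If each symbol is decoded by its user with error probability at most $p$, then $C_\Sigma(P)\ge\frac mn\big((1-p)\log|\mathcal A|-1\big)$.
\end{lemma}
\proof Let user $k$ own $m_k$ of the symbols. By independence and Fano's inequality, the mutual information between these symbols and their estimates is at least $m_k((1-p)\log|\mathcal A|-1)$. Repeating the scheme gives a memoryless channel. Independent random codebooks achieve these rates simultaneously, with each user treating the other codewords as noise. \QED

\subsection{Proof of Theorem \ref{thm:exact}}
Part (b) at $\alpha=1$ is Theorem 5 of \cite{MAT}, which gives $d=3/2$. So let $\alpha<1$. We serve only $K=M+1$ users and work with \eqref{eq:equiv}.

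Fix $0<\epsilon<1$ and positive integers $A,B$. Put $N=A+B$, and assume $\alpha\le A/N$. With $q=\lfloor P^{(1-\epsilon)/(2N)}\rfloor$ we have
\[
\vv E=O_p(q^{-B}).
\]
The number of slots will not depend on $P$, and every input will satisfy $\vv u=O(q^N)$. Hence $\|\vv x\|^2\le P$ in all slots with probability tending to one. If this fails, the transmitter sends zero and we count an error.

Floors and residues act separately on real and imaginary parts. A \emph{digit} is an element of $\mathcal A=\mathbb Z[\mathrm i]/q\mathbb Z[\mathrm i]$. It is worth $(1-\epsilon)/N$ DoF. A \emph{word} is a Gaussian integer with both parts in $[0,q^A)$. Its base-$q$ expansion holds $A$ digits.

\paragraph{Repair.}
Suppose the transmitter knows a Gaussian integer and a receiver has an estimate of it with error $O_p(1)$. Given the residue of that integer modulo $\lceil\log P\rceil$, the receiver recovers it exactly with probability tending to one. We call this step \emph{repair}.

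We use repair a bounded number of times. All the residues together therefore occupy $O(\log\log P)$ bits. They are multicast as one QAM symbol in a final slot, with vanishing error probability. All decoding takes place after that slot.

\paragraph{The zero-sum layer.}
Every slot carries $B$ vectors $\vv v^{(0)},\dots,\vv v^{(B-1)}\in\mathcal A^K$, each with entries summing to zero. Lift each one to a vector of Gaussian integers of size $O(q)$ whose entries sum exactly to zero, and put
\[
\vv v=\sum_{j<B}q^j\vv v^{(j)}=O(q^B).
\]
The integer $\sum_{l\ge j}q^{l-j}v_k^{(l)}$ equals $v_k/q^j+O(1)$ and is congruent to $v_k^{(j)}$ modulo $q$. So once user $k$ knows $v_k$, it obtains all its digits $v_k^{(j)}$ by repair. We will check that user $k$ learns $v_k$ in each type of slot.

\subsubsection*{Sharing slots}
Choose a set $J$ of $M$ users and words $w_m$, $m\in J$. Complete them to a vector $\vv w$ of length $K$ with zero sum, and send
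\[
\vv u=q^A\vv v+\vv w .
\]
Since $\vv E\vv u=O_p(q^A)$, we have $y_k/q^A=v_k+O_p(1)$. Every user thus obtains $v_k$ by repair.

The entry of $\vv u$ outside $J$ is minus the sum of the others. The noiseless outputs in $J$ can therefore be written as $\bar{\vv y}_J=(\vv I+\vv E')\vv u_J$, with an $M\times M$ matrix $\vv E'=O_p(q^{-B})$. For $k\in J$, let $\boldsymbol\tau_k$ be $\bar y_k$ times the $k$th column of $(\vv I+\vv E')^{-1}$. Then
\[
\sum_{k\in J}\boldsymbol\tau_k=\vv u_J .
\]
After the slot, the transmitter knows $\boldsymbol\tau_k$ exactly, and user $k$ knows it up to $O_p(1)$.

Fix $m\in J$ and $0\le j<A$. The integer $\lfloor u_m/q^j\rfloor$ is congruent modulo $q$ to digit $j$ of $w_m$. Put $s_k=\lfloor\tau_{k,m}/q^j\rfloor$ for all but one $k\in J$, and define the last $s_k$ by
\[
\sum_{k\in J}s_k=\lfloor u_m/q^j\rfloor .
\]
Then $s_k=\tau_{k,m}/q^j+O(1)$ for every $k\in J$, so user $k$ obtains $s_k$ by repair. Put $s_k=0$ for $k\notin J$.

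Thus one slot \emph{shares} $MA$ digits of the transmitter's choice. For each such digit, user $k$ holds a share $s_k$, the shares add up to the digit modulo $q$, and the transmitter knows all the shares.

\subsubsection*{Proof of part (a)}
Take data digits $W_1,\dots,W_K$, one for each user, and share $\sum_kW_k$. The vector $(W_k-s_k)_k$ has zero sum in $\mathcal A$, so it can be sent in the zero-sum layer of a later slot. User $k$ then adds $s_k$ and recovers $W_k$. Hence
\begin{equation}\label{eq:trade}
\text{one shared digit and one zero-sum vector deliver $M+1$ data digits.}
\end{equation}
If $\alpha\le1/(M+1)$, choose $A=1$ and $B=M$, and use $F$ sharing slots. Each shares $M$ digits, and the next slot carries the $M$ corresponding zero-sum vectors. Counting the repair slot, we deliver $(F-1)M(M+1)$ digits in $F+1$ slots. Lemma \ref{lem:outer} gives $d\ge(1-\epsilon)M\frac{F-1}{F+1}$. Let $F\to\infty$ and $\epsilon\to0$. \QED

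\medskip
For part (b), let $M=2$ and $K=3$. We need two more types of slot.

\subsubsection*{Common slots}
To give a word $w$ to all three users, send $\vv u=q^Bw\,(1,1,-2)^T+\vv v$. This is the superposition used in \cite{GJ,Yang}. Since $\vv E\vv v=O_p(1)$,
\[
y_k=q^B\beta_kw+v_k+O_p(1),
\]
where $\beta_k$ is known and tends in probability to $1$ or $-2$. User $k$ obtains $w$ from $y_k/(q^B\beta_k)$ by repair. It then subtracts $q^B\beta_kw$ and obtains $v_k$ by repair.

\subsubsection*{Pair slots}
A pair slot carries two words $w_1,w_2$, both wanted by the same two users. The power levels and the auxiliary symbol follow \cite{QMAT}. We describe the slot for users 1 and 2; the other pairs are symmetric.

Let $D=\min\{A,B\}$, $\vv a=(1,-1,0)^T$ and $\vv b=(-1,0,1)^T$. Send
\[
\vv u=q^Bw_1\vv a+(w_2+q^{N-D}c)\,\vv b+\vv v,
\]
where the auxiliary integer $c=O(q^D)$ is specified below. Put $\boldsymbol\phi=(\vv I+\vv E)\vv a$ and $\boldsymbol\psi=(\vv I+\vv E)\vv b$. Then
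\begin{equation}\label{eq:pair}
y_k=q^B\phi_kw_1+\psi_kw_2+q^{N-D}\psi_kc+v_k+O_p(1).
\end{equation}
Since $\phi_3=O_p(q^{-B})$, the quantized interference at user 3 satisfies
\[
\eta:=\lfloor q^B\phi_3w_1+\psi_3w_2\rfloor=O_p(q^A).
\]
The transmitter computes $\eta$ after the slot and uses $\eta\bmod q^D$ as the auxiliary integer of the next slot for the same pair. The first slot for each pair has $c=0$. One closing slot per pair, with $w_1=w_2=0$ and $\vv v=0$, carries the last auxiliary integer.

\paragraph{User 3 learns $\eta$ and $v_3$.}
We have $N-D=\max\{A,B\}$ and $\psi_3\to1$ in probability. So $y_3/(q^{N-D}\psi_3)=c+O_p(1)$, and user 3 obtains $c$ by repair in every slot of this pair. Removing $c$ from \eqref{eq:pair} leaves
\begin{equation}\label{eq:rest}
\eta+v_3+O_p(1).
\end{equation}
User 3 now has an estimate of $\eta$ with error $O_p(q^D)$: it uses \eqref{eq:rest} if $B\le A$, and zero otherwise. This gives $\lfloor\eta/q^D\rfloor$ by repair. The next slot of the pair gives $\eta\bmod q^D$. Hence user 3 knows $\eta$, and it obtains $v_3$ from \eqref{eq:rest} by repair.

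\paragraph{Exchanging the interference.}
Take one pair slot for each of the three pairs, and let $\eta^{(k)}$ be the interference learned by user $k$. Use two common slots to send $\eta^{(1)}-\eta^{(2)}$ and $\eta^{(1)}-\eta^{(3)}$ modulo $q^A$. Every user then knows all three integers modulo $q^A$. The quotients $\lfloor\eta^{(k)}/q^A\rfloor$ are $O_p(1)$, so repair supplies them. Doing this for every triple of pair slots, all users learn every $\eta$, and hence every $c$.

\paragraph{Users 1 and 2 decode.}
User $k\in\{1,2\}$ now has the two equations
\[
\begin{bmatrix}q^{-B}(y_k-q^{N-D}\psi_kc)\\ \eta\end{bmatrix}
=\begin{bmatrix}\phi_k&q^{-B}\psi_k\\ q^B\phi_3&\psi_3\end{bmatrix}
\begin{bmatrix}w_1\\w_2\end{bmatrix}+O_p(1).
\]
The entries of the matrix are $O_p(1)$, and its determinant $\phi_k\psi_3-\psi_k\phi_3$ tends in probability to $\pm1$. Its inverse is therefore $O_p(1)$. User $k$ obtains $w_1,w_2$ by repair, and then $v_k$ from \eqref{eq:pair} by repair.

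\subsubsection*{Proof of part (b)}
For $\alpha\le1/3$ use part (a). For $1/3<\alpha<1$, the assumption $A/N\ge\alpha$ implies $B<2A$.

A \emph{group} consists of eight slots, in three phases.
\begin{enumerate}
\item For each pair $\{j,k\}$, one sharing slot with $J=\{j,k\}$ shares $2A$ sums $W_j+W_k=s_j+s_k$ of data digits.
\item For each pair, one pair slot carries the $2A$ digits $W_j-s_j=s_k-W_k$. From these and their shares, both users recover their data.
\item Two common slots exchange the interference from the three pair slots.
\end{enumerate}
A group delivers $12A$ data digits and leaves its zero-sum layers free.

A \emph{frame} consists of $2A-B$ groups and $8B$ further sharing slots, for a total of $16A$ slots. Its zero-sum layers hold $16AB$ vectors. Its further sharing slots share $8B\cdot2A=16AB$ digits. We combine these digits with the zero-sum vectors of the next frame, as in \eqref{eq:trade}.

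Use $F$ frames. The unused resources in the first and last frames, the closing slots and the repair slot cost a fraction $O(1/F)$ of the rate. Apply Lemma \ref{lem:outer}, and then let $F\to\infty$ and $\epsilon\to0$. We get
\[
d\ge\frac{12A(2A-B)+3\cdot16AB}{16A\cdot N}=\frac94-\frac34\cdot\frac AN .
\]
Letting $A/N$ decrease to $\alpha$ completes the proof. \QED

\subsection{Proof of Theorem \ref{thm:general}}
Fix small $\epsilon,\delta>0$. For each $P$, the number $n$ of data vectors per user will be chosen sufficiently large. Implied constants in $O(\delta)$ depend only on $M$ and $\alpha$.

\paragraph{Quantization.}
Let $\Omega\subset\mathbb C^M$ be the set of vectors whose $2M$ real coordinates all have absolute value in $[1/\rho,\rho]$. Choose $\rho$ so that $2K$ independent $\mathcal{CN}(0,\vv I)$ vectors all lie in $\Omega$ with probability at least $1-\delta$.

Split $[1/\rho,\rho]$ into intervals of equal Gaussian measure, and split its mirror image likewise. Products of these intervals partition $\Omega$ into equally likely cells. We use enough intervals that every cell has diameter at most $P^{-1/2}$. Let $\Q$ be the set of cell centers, and quantize each vector in $\Omega$ to the center of its cell. The cyclic shift $S$ of the $M$ complex coordinates permutes $\Q$.

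\paragraph{Sending a vector.}
Every vector $\vv s$ below has norm at most $\Lambda=2^MK\sqrt{2M}$. To \emph{send} $\vv s$ means to transmit $\sqrt P\,\vv s/\Lambda$ repeatedly, until all $K$ channels lie in $\Omega$. The quantized channels $G=(\vv g_1,\dots,\vv g_K)$ of that last slot form the \emph{state} of $\vv s$. Successive states are independent and uniform on $\Q^K$.

In this subsection, a user \emph{knows} a number if it has an estimate whose mean square error, conditioned on all channels and data, is at most $C/P$. Here $C$ may depend on $M,K,\alpha,\delta$, but not on $P$ or $n$. A linear combination of boundedly many known numbers, with bounded coefficients, is known. After $\vv s$ is sent in state $G$, user $k$ knows $\vv g_k\vv s$.

\paragraph{Padding.}
Suppose $m$ vectors are sent, with $m$ large. By the law of large numbers, with probability arbitrarily close to one this takes at most $(1+2\delta)m$ slots, and no state occurs more than $(1+\delta)m/|\Q|^K$ times. We reserve that many slots and declare an error if either condition fails.

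We then add zero vectors, without transmitting them, so that every state has the same predetermined number of vectors. This number can be taken divisible by $M!$ and at most $(1+2\delta)m/|\Q|^K$. The receivers can tell from the channels which vectors were added, and they know every projection of these vectors. For fixed $P$, padding is used a finite number of times that does not depend on $n$. We take $n$ so large that the total probability of a declared error is at most $1/P$.

\paragraph{Packets.}
A \emph{packet of rank $r$} is a vector $\vv s\in\mathbb C^M$ held by the transmitter, together with a public label $(G_1,\dots,G_r)$, where $G_j=(\vv g_{j,1},\dots,\vv g_{j,K})\in\Q^K$. It is \emph{delivered} when each user $k$ knows $\vv g_{j,k}\vv s$ for all $j$. A batch of packets of one rank is \emph{balanced} if all labels occur equally often.

\subsubsection*{Phase 1: from data to packets of rank one}
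Data symbols are uniform on a grid of spacing $P^{-(1-\epsilon)/2}$ in the unit square of $\mathbb C$. Each is worth $1-\epsilon$ DoF. Send $n$ vectors of $M$ data symbols for each user, and pad each user's vectors. Let $\vv s(k,G,i)$ be the $i$th vector of user $k$ with state $G$.

For $G=(\vv g_1,\dots,\vv g_K)$ and $1\le\ell\le M-1$, let $G^{k,\ell}$ be $G$ with $\vv g_k$ replaced by $S^\ell\vv g_k$. For every $G$, $\ell$ and $i$, form the packet
\begin{equation}\label{eq:packet}
\sum_{j=1}^K\vv s(j,G^{j,\ell},i)\qquad\text{with label }G .
\end{equation}
These form a balanced batch of $(1+O(\delta))(M-1)n$ packets of rank one. Each has norm at most $K\sqrt{2M}$.

Suppose the batch is delivered. For $j\ne k$, the $k$th entry of $G^{j,\ell}$ is $\vv g_k$, so user $k$ already knows $\vv g_k\vv s(j,G^{j,\ell},i)$. Subtracting these terms from its projection of \eqref{eq:packet}, it knows $\vv g_k\vv s(k,G^{k,\ell},i)$.

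The map $G\mapsto G^{k,\ell}$ is a bijection. So if a data vector $\vv s$ of user $k$ was sent while that user's quantized channel was $\vv g$, the user knows
\[
(S^{-\ell}\vv g)\,\vv s,\qquad \ell=0,\dots,M-1,
\]
where $\ell=0$ is its original observation.

These equations have a circulant matrix. Its determinant is a polynomial in $\vv g$ that is nonzero at $(1,0,\dots,0)$. As $P\to\infty$, the law of $\vv g$ converges to the Gaussian law conditioned on $\Omega$, under which the determinant is almost surely nonzero. The inverse matrix is therefore $O_p(1)$. The user estimates $\vv s$ with error $O_p(P^{-1/2})$, and rounding to the grid recovers $\vv s$ with probability tending to one. This bound is the same for every data vector.

\subsubsection*{Phase 2: delivering the packets}
\begin{lemma}\label{lem:deliver}
A sufficiently large balanced batch of $m$ packets of rank one, each of norm at most $K\sqrt{2M}$, can be delivered in $(1+O(\delta))\gamma m$ slots, with arbitrarily small probability of a declared error.
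\end{lemma}
\proof We give one method for each term in the definition of $\gamma$.

\medskip\noindent\emph{Using delayed CSIT.}
Consider a balanced batch of $m_r$ packets of rank $r<M$. Send each packet once, and pad the packets of each label. Every pair (label, state) now has the same number of vectors. Split each of these classes into $r+1$ equal piles, numbered $0,\dots,r$.

Fix a tuple $(G_0,\dots,G_r)$ and a position $i$ within a pile. For $l=0,\dots,r$, let $\vv s_l$ be the $i$th vector in pile $l$ of the class with label $(G_j)_{j\ne l}$ and state $G_l$. Every vector is selected exactly once, because inserting its state into its label at the position given by its pile number recovers the tuple. Form the $r$ packets
\[
\vv s_1-\vv s_0,\ \dots,\ \vv s_r-\vv s_0,\qquad\text{each with label }(G_0,\dots,G_r).
\]
Over all tuples and positions, these make a balanced batch of rank $r+1$ and size
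\[
m_{r+1}=(1+O(\delta))\frac r{r+1}\,m_r .
\]

Suppose the new batch is delivered, and fix a user $k$ and an index $j$. The user knows $\vv g_{j,k}(\vv s_l-\vv s_0)$ for all $l$. It also knows $\vv g_{j,k}\vv s_j$, because $\vv s_j$ has state $G_j$. Hence it knows $\vv g_{j,k}\vv s_l$ for all $l$, and the old batch is delivered too.

Apply this step for $r=1,\dots,M-1$, starting from $m_1=m$. Then $m_r=(1+O(\delta))m/r$. Norms at most double in each step, so they stay below $\Lambda$.

To deliver a packet of rank $M$, send its $M$ coordinates one at a time from the first antenna. The entries of vectors in $\Q$ have modulus at least $1/\rho$, so every user then knows the whole packet. Decoding runs backwards through $M-1$ steps, each of which combines boundedly many estimates. The mean square errors thus remain $O(1/P)$. The number of slots is
\[
(1+O(\delta))\Big(\sum_{r=1}^{M-1}\frac mr+M\cdot\frac mM\Big)=(1+O(\delta))(1+H_{M-1})\,m .
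\]

\medskip\noindent\emph{Using the current estimates, for $\alpha<1$.}
The normalized estimates $\hat{\vv h}_k/\sqrt{1-\sigma^2}$ and the normalized errors $\tilde{\vv h}_k/\sigma$ are independent $\mathcal{CN}(0,\vv I)$ vectors. Whenever the normalized estimates lie in $\Omega$ and quantize to $G$, transmit $\sqrt P\,\vv s/\Lambda$ for a pending packet $\vv s$ with label $G$, if there is one. If the normalized errors also lie in $\Omega$, call their quantization $G'$ and mark the packet as served.

Each slot offers service to a given label with probability at least $(1-\delta)/|\Q|^K$. Since the batch is balanced, all packets are served within $(1+2\delta)m$ slots, with probability tending to one as $m\to\infty$. Put $\theta=\sigma/\sqrt{1-\sigma^2}$. For a served packet, user $k$ knows
\[
\vv g_k\vv s+\theta\,\vv g'_k\vv s .
\]
Give $\vv s$ the new label $G'$. The new labels are independent and uniform, so padding balances the batch again.

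Perform $\nu=\lceil1/(1-\alpha)\rceil$ such rounds. If $G^{(0)},\dots,G^{(\nu)}$ are the successive labels of $\vv s$, then user $k$ knows
\[
\sum_{j=0}^{\nu-1}(-\theta)^j\big(\vv g_k^{(j)}\vv s+\theta\,\vv g_k^{(j+1)}\vv s\big)
=\vv g_k^{(0)}\vv s-(-\theta)^\nu\vv g_k^{(\nu)}\vv s .
\]
Since $\theta^\nu=O(P^{-1/2})$, it knows $\vv g_k^{(0)}\vv s$. This takes $(1+O(\delta))\nu m$ slots. \QED

\medskip
The two phases deliver $KMn$ data symbols in $(1+O(\delta))(K+(M-1)\gamma)n$ slots. Apply Lemma \ref{lem:outer}, let $P\to\infty$, and then let $\epsilon,\delta\to0$. We obtain
\[
d\ge\frac{KM}{K+(M-1)\gamma},
\]
which is the remaining inequality of Theorem \ref{thm:general}. \QED

\subsection{Proof of Corollary \ref{cor}}
Put $\lambda=K/M$, $a=1-\alpha$, $b=H_M-1$ and $\mu=\min\{b,1/a\}$. Since $\gamma<\mu+2$, Theorem \ref{thm:general} gives
\begin{equation}\label{eq:simple}
K/d<\lambda+\mu+2 .
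\end{equation}
For $\alpha=1$ we have $\mu=b$ and $T=\lambda+b=\sum_{k\le K}1/\min\{k,M\}\ge H_K$. So $K/d<T+2$, and $M/d$ lies between $1+b/\lambda$ and $1+(b+2)/\lambda$. Both $b$ and $b+2$ are within constant factors of $\ln M$, which proves (a). Part (b) follows from \eqref{eq:simple} and $\mu\le1/a$.

For (c), we first show that $\lambda+\mu\le2T$. This is clear if $\mu\le\lambda$, so let $\mu>\lambda$. If $ab\le1$, then $\mu=b$ and $T\ge(\lambda+b)/2$. If $ab>1$, then $\mu=1/a$ and
\[
T\ge\frac{\lambda+ab\,\mu}{1+ab}\ge\frac{\lambda+\mu}2 .
\]
For $\lambda\ge2$, inequality \eqref{eq:simple} now gives $K/d\le2T+2\le3T$.

For $\lambda<2$, serve only $M$ users. Theorem 1 of \cite{QMAT} gives $d\ge aM+(1-a)M/H_M=M(1+ab)/(1+b)$. Hence $K/d\le\lambda(1+b)/(1+ab)\le\lambda T<2T$. \QED

\section{Conclusion}
Extra users can make up for inaccurate or outdated CSIT. One user beyond the number of antennas restores the full $M$ DoF exactly when $\alpha\le1/(M+1)$, and the DoF of the two-antenna, three-user channel are now known for every $\alpha$. With delayed CSIT alone, $d/M$ tends to one precisely when $K$ grows faster than $M\ln M$.

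The exact value of $d$ for general $K>M$ remains open, including the case $(M,K)=(2,4)$ with delayed CSIT. The matching scheme also uses independence of the users' channels and a block length that grows with $P$. We have not determined whether either is necessary.

\end{document}
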